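\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,latexsym}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\popo}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\pnr}{\mathbb{P}^{n_1}\times\cdots\times\mathbb{P}^{n_r}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ix}{I_{\X}}
\newcommand{\tX}{\widetilde{\X}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
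\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A classification of ACM sets of points]{A classification of ACM sets of points in multiprojective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical classification of the arithmetically Cohen-Macaulay (ACM)
finite sets of points in an arbitrary multiprojective space $\pnr$. We also
determine in which spaces the Hilbert function and separator criteria known for
$\popo$ remain valid. In particular, a conjecture of Guardo and Van Tuyl is
true in $(\pr^1)^r$ and false in every other space with $r\geq2$. As
applications, we prove the conjecture of Favacchio and Migliore that the
inclusion property implies the ACM property, and we describe the ACM sets of
$\pr^1\times\pr^n$, and of $(\pr^1)^r$ for every $r$, geometrically.
\end{abstract}
\maketitle

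\section{Introduction}

A finite set of points $\X\subseteq\pnr$ has an $\N^r$-graded coordinate ring
$R/\Ix$ of dimension $r$. The set is {\bf arithmetically Cohen-Macaulay} (ACM)
if this ring is Cohen-Macaulay. The condition is automatic for $r=1$, but it
already fails for two general points of $\popo$. Guardo and Van Tuyl \cite{GVT}
posed the following problem.

\begin{problem}\label{problem}
Classify the ACM sets of points of $\pnr$ when $r\geq2$.
\end{problem}

In $\popo$ there are three answers: by the Hilbert function \cite{GMR}, by the
geometry of the points \cite{Gu,VT}, and by separators \cite{Ma,GVT3}. It is
shown in \cite{GVT} that one implication of each survives in greater
generality, while the other does not. Favacchio, Guardo, and Migliore
\cite{FGM} later classified the ACM sets of $(\pr^1)^3$ by forbidden
configurations. Their theorem was stated for all $(\pr^1)^r$, but Fl\o ystad
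found a counterexample for $r=4$; see \cite{FGMc}. Favacchio and Migliore
\cite{FM} obtained sufficient conditions in other spaces. To our knowledge, no
classification has been given outside $\popo$ and $(\pr^1)^3$.

Our main result answers Problem \ref{problem} for all $r$ and all
$n_1,\ldots,n_r$. For a finite set $\Y\subseteq\pr^n$ with Hilbert function
$H_{\Y}$, put
\[\delta(\Y)=\sum_{d\geq0}\bigl(|\Y|-H_{\Y}(d)\bigr).\]
A {\bf fiber} of $\X$ in direction $i$ is a maximal subset whose points agree in
all coordinates except the $i$th. We regard it as a subset of $\pr^{n_i}$.
Removing from each factor a hyperplane that misses $\X$ places $\X$ in an affine
space of dimension $N=n_1+\cdots+n_r$, and we write $\tX$ for the resulting
subset of $\pr^N$. Finally, a {\bf separating system} for $\X$ is a list of
$|\X|$ multihomogeneous forms whose matrix of values on $\X$ is invertible. Its
degree is the sum in $\N^r$ of the degrees of its members.

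\begin{theorem}[Theorem \ref{main}]\label{intro1}
Let $\X\subseteq\pnr$ be a finite set of points. Then
$\delta(\tX)\geq\sum_{\F}\delta(\F)$, where $\F$ runs over the fibers of $\X$ in
all directions. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $\X$ is ACM;
\item[(b)] $\Delta H_{\tX}(d)=\sum_{a_1+\cdots+a_r=d}\Delta H_{\X}(a_1,\ldots,a_r)$
for all $d\in\N$;
\item[(c)] $\delta(\tX)=\sum_{\F}\delta(\F)$;
\item[(d)] the set of degrees of separating systems for $\X$ has a unique
minimal element.
\end{enumerate}
\end{theorem}

Here $\Delta$ is the first difference operator. Conditions (b), (c), and (d)
take the place of the three criteria in $\popo$. Condition (c) involves only
ordinary Hilbert functions of points in projective spaces.

We now describe the other results. If $\X$ is ACM, then $\Delta H_{\X}$ is the
Hilbert function of an artinian quotient of
$k[x_{1,1},\ldots,x_{1,n_1},\ldots,x_{r,1},\ldots,x_{r,n_r}]$; see
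\cite[Corollary 3.5]{VT} and \cite[Theorem 3.2]{GVT}. Guardo and Van Tuyl showed
that the converse fails if two of the $n_i$ exceed one, and they conjectured
that it holds otherwise. For $(\pr^1)^r$ they proved it under the assumption
that $R/\Ix$ has depth at least $r-1$ \cite[Theorem 3.7]{GVT}. In Section 4 we
settle all cases.

\begin{theorem}[Theorems \ref{hilbertP1} and \ref{hilbertsharp}]\label{intro2}
A finite set $\X\subseteq(\pr^1)^r$ is ACM if and only if $\Delta H_{\X}$ is
nonnegative. If $r\geq2$ and some $n_i\geq2$, then $\pnr$ contains an ACM set
and a nonACM set with the same Hilbert function.
\end{theorem}

Section 5 concerns geometry. Write $\X=\bigcup_j\{P_j\}\times\Y_j$ with distinct
points $P_j\in\pr^{n_1}$. The $\Y_j$ are the {\bf level sets} of $\X$, and $\Z_l$
denotes the set of points lying in more than $l$ of them. A {\bf cube} in
$(\pr^1)^r$ is a product of $r$ sets, each with one or two elements.

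\begin{theorem}[Theorem \ref{inclusion}, Corollary \ref{P1Pn}, and Theorem \ref{asymmetric}]\label{intro3}
\hfill
\begin{enumerate}
\item[(i)] If the level sets of $\X\subseteq\pnr$ are ACM and totally ordered by
inclusion, then $\X$ is ACM.
\item[(ii)] A finite set $\X\subseteq\pr^1\times\pr^n$ is ACM if and only if
$\sum_jH_{\Y_j}=\sum_lH_{\Z_l}$.
\item[(iii)] A finite set $\X\subseteq(\pr^1)^r$ is ACM if and only if no cube
meets $\X$ in a nonempty, proper, centrally symmetric subset of that cube.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Conjecture 3.10]{FM}, which was proved there for $r=2$ and for
$n_1=1$. Part (iii) repairs the classification of \cite{FGM} for every $r$. By
work of Lawrence \cite{La} and of Chepoi and Maat \cite{CM}, it says that the ACM
sets of $(\pr^1)^r$ are the \emph{ample sets} of combinatorics (see Remark
\ref{ample}).

One might hope to avoid the auxiliary set $\tX$ in Theorem \ref{intro1}.
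Theorem \ref{subsets} shows how far this is possible: the Hilbert functions of
all the subsets of $\X$ determine whether $\X$ is ACM exactly when at most one
$n_i$ exceeds one.

In Section 6 we turn to separators. By \cite[Theorem 5.7]{GVT}, the separators
of a point in an ACM set have a unique minimal degree. We compute this degree
and determine when the converse holds.

\begin{theorem}[Theorem \ref{sepsharp}]\label{intro4}
Let $r\geq2$. Uniqueness of the minimal degree of the separators of each point
characterizes the ACM sets of $\pnr$ if and only if $r=2$ and $n_1=n_2=1$.
\end{theorem}

Our proofs are elementary. We view $R/\Ix$ as one vector space with several
filtrations, as in Klyachko's description of toric vector bundles \cite{Kl}. We
then detect freeness from the degree of a determinant, as in Saito's criterion
\cite{Sa}. When all $n_i=1$, these ideas are close to M\'esz\'aros's work
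\cite{Me} on sets of points whose standard monomials do not depend on the term
order.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic zero, and
$R=k[x_{i,j}\mid 1\leq i\leq r,\ 0\leq j\leq n_i]$ is graded by
$\deg x_{i,j}=e_i\in\N^r$. We order $\N^r$ componentwise by $\preceq$ and put
$|\ua|=a_1+\cdots+a_r$. The Hilbert function of $\X$ is
$H_{\X}(\ua)=\dim_k(R/\Ix)_{\ua}$. Its first difference is the function
$\Delta H_{\X}$ determined by
\[H_{\X}(\ua)=\sum_{\ub\preceq\ua}\Delta H_{\X}(\ub).\]
By convention the empty set is ACM, with ideal $R$ and Hilbert function $0$. We
write $\pi_i$ for the projection to $\pr^{n_i}$. Points of $\pr^2$ are in
{\bf general position} if no three are collinear and no six lie on a conic.

Fix $\X$ with $|\X|=s\geq1$. We always use {\bf admissible} coordinates, meaning
that no $x_{i,0}$ vanishes at a point of $\X$. The ratios $x_{i,j}/x_{i,0}$ are
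then affine coordinates which embed $\X$ as $\tX\subseteq\pr^N$. Let $k^{\X}$ be
the space of functions $\X\to k$. Let $V_{\ua}\subseteq k^{\X}$ consist of the
restrictions of polynomials having degree at most $a_i$ in the $i$th group of
affine coordinates, for each $i$. Dehomogenizing gives
\begin{equation}\label{rees}
R/\Ix\ \cong\ \bigoplus_{\ua\in\N^r}V_{\ua}\,t^{\ua}\ \subseteq\
k^{\X}[t_1,\ldots,t_r],\qquad x_{i,0}\mapsto t_i.
\end{equation}
Put $T=k[t_1,\ldots,t_r]$. Each $x_{i,j}/x_{i,0}$ takes finitely many values on
$\X$, so $R/\Ix$ is a finite $T$-module. It is torsion-free, and it has rank $s$
because $V_{\ua}=k^{\X}$ for large $\ua$. By the Auslander-Buchsbaum formula,
\begin{equation}\label{free}
\text{$\X$ is ACM if and only if $R/\Ix$ is a free $T$-module.}
\end{equation}
We will also use that a graded direct summand of a graded free module over a
polynomial ring is free.

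The spaces $V_{\ua}$ give rise to $r+1$ filtrations of $k^{\X}$:
\[\tV_d=\sum_{|\ua|=d}V_{\ua}\qquad\text{and}\qquad
V^{(i)}_d=\sum_{a_i=d}V_{\ua}\quad(1\leq i\leq r).\]
The space $\tV_d$ consists of the restrictions of polynomials of total degree at
most $d$, so $\dim\tV_d=H_{\tX}(d)$.

\begin{definition}
We set $\delta_i(\X)=\sum_{\F}\delta(\F)$, where $\F$ runs over the fibers of
$\X$ in direction $i$, and $\ud(\X)=(\delta_1(\X),\ldots,\delta_r(\X))$.
\end{definition}

\begin{lemma}\label{fibers}
A function lies in $V^{(i)}_d$ if and only if its restriction to each fiber in
direction $i$ is given by a polynomial of degree at most $d$. The function
$\Delta H_{\X}$ has finite support, its values sum to $s$, and
\begin{equation}\label{moment}
\delta_i(\X)=\sum_{d\geq0}\bigl(s-\dim V^{(i)}_d\bigr)
=\sum_{\ua\in\N^r}a_i\,\Delta H_{\X}(\ua).
\end{equation}
\end{lemma}

\begin{proof}
The indicator function of a fiber in direction $i$ is a polynomial in the affine
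coordinates of the other factors. This gives the first statement, hence
$\dim V^{(i)}_d=\sum_{\F}H_{\F}(d)$, and hence the first equality in
\eqref{moment}.

Every function on $\pi_i(\X)$ is given by a polynomial of degree less than $s$.
So $V_{\ua}=V_{\ua-e_i}$, and therefore $\Delta H_{\X}(\ua)=0$, whenever
$a_i\geq s$. It follows that $\sum_{\ua}\Delta H_{\X}(\ua)=s$ and
$\sum_{a_i\leq d}\Delta H_{\X}(\ua)=\dim V^{(i)}_d$. Thus
$s-\dim V^{(i)}_d=\sum_{a_i>d}\Delta H_{\X}(\ua)$, and we sum over $d$.
\end{proof}

For $r=1$, formula \eqref{moment} reads
$\delta(\Y)=\sum_d d\,\Delta H_{\Y}(d)$. If $\Y$ consists of $p$ points of
$\pr^1$, then $\delta(\Y)=\binom p2$.

\begin{remark}\label{embed}
An example in $\pr^{m_1}\times\cdots\times\pr^{m_q}$ can be moved to $\pnr$
whenever $q\leq r$ and $m_i\leq n_i$ for $i\leq q$. Embed the first $q$ factors
linearly and fix a point in each remaining factor. For the example and for each
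of its subsets, the new space $V_{\ua}$ is the old space
$V_{(a_1,\ldots,a_q)}$. So the new coordinate ring is a polynomial ring over the
old one. This construction preserves the ACM property and its failure,
equalities between Hilbert functions, and the number of minimal degrees of
separators of a point.
\end{remark}

\section{ACM sets of points and their fibers}

In this section we prove the general classification. By \eqref{rees}, a
separating system amounts to a basis $f_1,\ldots,f_s$ of $k^{\X}$ together with
degrees $\ua_1,\ldots,\ua_s\in\N^r$ such that $f_j\in V_{\ua_j}$. Its degree is
$\sum_j\ua_j$, and we call $\sum_j|\ua_j|$ its total degree.

\begin{lemma}\label{filtration}
Let $E_0\subseteq E_1\subseteq\cdots$ be subspaces with union $k^{\X}$. Let
$f_1,\ldots,f_s$ be a basis of $k^{\X}$ with $f_j\in E_{d_j}$. Then
\[\sum_jd_j\geq\sum_{d\geq0}(s-\dim E_d),\]
with equality if and only if $E_d=\spn\{f_j\mid d_j\leq d\}$ for all $d$.
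\end{lemma}

\begin{proof}
We have $\sum_jd_j=\sum_{d\geq0}(s-\#\{j\mid d_j\leq d\})$, and the $f_j$ with
$d_j\leq d$ are linearly independent elements of $E_d$.
\end{proof}

\begin{lemma}\label{systems}
\hfill
\begin{enumerate}
\item[(i)] Every separating system for $\X$ has degree $\succeq\ud(\X)$. For
each $i$, there is one whose degree has $i$th component $\delta_i(\X)$.
\item[(ii)] The least total degree of a separating system is $\delta(\tX)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bounds follow from Lemma \ref{filtration}, applied to the filtrations
$V^{(i)}_d$ and $\tV_d$, and from \eqref{moment}. To attain the bound in (ii),
extend a basis of $\tV_{d-1}$ to a basis of $\tV_d$ for $d=0,1,\ldots$, taking
each new vector from some $V_{\ua}$ with $|\ua|=d$. For (i), do the same with
$V^{(i)}_d$, taking each new vector from some $V_{\ua}$ with $a_i=d$.
\end{proof}

In particular, $\delta(\tX)$ does not depend on the admissible coordinates.

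\begin{theorem}\label{main}
Let $\X\subseteq\pnr$ be a finite set of points. Then
$\delta(\tX)\geq|\ud(\X)|$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\X$ is ACM;
\item[(b)] $\Delta H_{\tX}(d)=\sum_{|\ua|=d}\Delta H_{\X}(\ua)$ for all $d\in\N$;
\item[(c)] $\delta(\tX)=|\ud(\X)|$;
\item[(d)] the set of degrees of separating systems for $\X$ has a unique
minimal element;
\item[(e)] $\X$ has a separating system of degree $\ud(\X)$.
\end{enumerate}
When these conditions hold,
\begin{equation}\label{intersection}
V_{\ua}=V^{(1)}_{a_1}\cap\cdots\cap V^{(r)}_{a_r}\qquad\text{for all }\ua\in\N^r.
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{systems} gives the inequality and the equivalence of (c) and (e). By
Lemma \ref{systems}(i), condition (e) implies (d). Conversely, a unique minimal
element of a subset of $\N^r$ is below every element of that subset. Under (d),
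Lemma \ref{systems}(i) therefore forces this element to be $\ud(\X)$, which
gives (e).

(a) $\Rightarrow$ (b). By \eqref{free}, $R/\Ix$ has a multihomogeneous $T$-basis
$f_1t^{\ua_1},\ldots,f_st^{\ua_s}$. Then $\{f_j\mid\ua_j\preceq\ua\}$ is a basis
of $V_{\ua}$ for every $\ua$. In particular the $f_j$ form a basis of $k^{\X}$,
and $\{f_j\mid|\ua_j|\leq d\}$ is a basis of $\tV_d$. Hence both sides of (b)
equal $\#\{j\mid|\ua_j|=d\}$.

(b) $\Rightarrow$ (c). Multiply (b) by $d$, sum over $d$, and apply
\eqref{moment} to $\tX$ and to $\X$.

(e) $\Rightarrow$ (a). Take a system $f_j\in V_{\ua_j}$ of degree $\ud(\X)$. For
every $i$, equality holds in Lemma \ref{filtration} for the filtration
$V^{(i)}_d$. So $V^{(i)}_d$ is spanned by those $f_j$ for which the $i$th
component of $\ua_j$ is at most $d$. Since the $f_j$ form a basis of $k^{\X}$,
\[V_{\ua}\subseteq\bigcap_{i=1}^rV^{(i)}_{a_i}
=\spn\{f_j\mid\ua_j\preceq\ua\}\subseteq V_{\ua}.\]
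This proves \eqref{intersection}. It also shows that the elements
$f_jt^{\ua_j}$ form a $T$-basis of $R/\Ix$, so $\X$ is ACM.
\end{proof}

The next example shows that the ACM property can depend on rather subtle
geometry.

\begin{example}\label{prism}
Let $P_1,P_2,P_3\in\pr^2$ be noncollinear, and let $\Y$ be a set of six points of
$\pr^2$ in general position. Split $\Y$ into pairs $\W_1,\W_2,\W_3$, and let
$\ell_j=0$ be the line through $\W_j$. Put $\Y_j=\Y\setminus\W_j$ and
\[\X=\bigcup_{j=1}^3\{P_j\}\times\Y_j\subseteq\pr^2\times\pr^2.\]
We claim that these twelve points are ACM if and only if the three lines are not
concurrent.

There are six fibers of two points in direction $1$, and three fibers of four
points in general position in direction $2$. Hence
$|\ud(\X)|=6\cdot1+3\cdot4=18$. Any two level sets meet, so a function lying in
both $V_{(1,0)}$ and $V_{(0,1)}$ is constant. Thus $H_{\tX}(1)=5$, and
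\[\delta(\tX)=11+7+\sum_{d\geq2}\bigl(12-H_{\tX}(d)\bigr).\]
By Theorem \ref{main}, $\X$ is ACM if and only if $\dim\tV_2=12$.

Since $V_{(2,0)}=V_{(1,0)}$, we have $\tV_2=V_{(1,1)}+V_{(0,2)}$. The space
$V_{(1,1)}$ has dimension $9$, and its elements are given by an arbitrary affine
linear function $g_j$ on each $\Y_j$. The space $V_{(0,2)}$ has dimension $6$ and
consists of all functions of the second coordinate. A triple $(g_1,g_2,g_3)$
lies in $V_{(0,2)}$ exactly when
\[g_2-g_3=c_1\ell_1,\qquad g_3-g_1=c_2\ell_2,\qquad g_1-g_2=c_3\ell_3\]
for some scalars $c_j$. So $\dim(V_{(1,1)}\cap V_{(0,2)})=3+\varepsilon$, where
$\varepsilon$ is the dimension of the space of linear relations among
$\ell_1,\ell_2,\ell_3$. Therefore $\dim\tV_2=12-\varepsilon$, which proves the
claim.

Both cases occur. Take any three distinct lines and choose two points on each,
keeping no three collinear. The first five lie on a unique conic, which is
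irreducible, so the sixth can be chosen off it.
\end{example}

\section{ACM sets of points and their Hilbert functions}

We now determine when $H_{\X}$ alone detects the ACM property. The first theorem
removes the hypothesis on the depth from \cite[Theorem 3.7]{GVT}. For $r=2$ the
equivalence of (a), (b), and (c) is due to Giuffrida, Maggioni, and Ragusa
\cite{GMR}.

\begin{theorem}\label{hilbertP1}
Let $\X\subseteq(\pr^1)^r$ be a nonempty finite set of points, and let
$D=\{\ua\in\N^r\mid(\Ix)_{\ua}=0\}$. Then $|\X|\leq|D|$, and the following are
equivalent:
\begin{enumerate}
\item[(a)] $\X$ is ACM;
\item[(b)] $\Delta H_{\X}$ is the Hilbert function of an $\N^r$-graded artinian
quotient of $k[x_{1,1},\ldots,x_{r,1}]$;
\item[(c)] $\Delta H_{\X}(\ua)\geq0$ for all $\ua\in\N^r$;
\item[(d)] $|\X|=|D|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $D$ is closed downwards, and $H_{\X}(\ua)=\prod_i(a_i+1)$ on $D$. Hence
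$D$ is finite and $\Delta H_{\X}=1$ on $D$.

For each of the finitely many minimal elements $\ua$ of $\N^r\setminus D$, pick
a nonzero form $F_{\ua}\in(\Ix)_{\ua}$. Choose a point $O\in(\pr^1)^r$ at which
no $F_{\ua}$ vanishes and such that $\pi_i(O)\notin\pi_i(\X)$ for all $i$. Take
coordinates with $O=[0:1]\times\cdots\times[0:1]$. These are admissible. Modulo
$(x_{1,0},\ldots,x_{r,0})$, the form $F_{\ua}$ is a nonzero multiple of
$x_{1,1}^{a_1}\cdots x_{r,1}^{a_r}$. So $R/(\Ix,x_{1,0},\ldots,x_{r,0})$ is
spanned by the monomials in $x_{1,1},\ldots,x_{r,1}$ with exponent in $D$.

By Nakayama's lemma there is a surjection of $T$-modules $T^{|D|}\to R/\Ix$. The
target has rank $|\X|$, so $|\X|\leq|D|$. If equality holds, the kernel has rank
zero and therefore vanishes. This proves (d) $\Rightarrow$ (a).

If (a) holds, then by \eqref{free} the function $\Delta H_{\X}$ is the Hilbert
function of $R/(\Ix,x_{1,0},\ldots,x_{r,0})$, which gives (b). Clearly (b)
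implies (c). Finally, (c) gives $|\X|=\sum_{\ua}\Delta H_{\X}(\ua)\geq|D|$, and
hence (d).
\end{proof}

The theorem fails as soon as one factor is a plane. The set $\X$ below consists
of two of the three level sets in the last example of \cite[Section 3]{GVT}.

\begin{example}\label{eight}
Let $\W$ be a set of three points on a line $\ell=0$ in $\pr^2$, and let
$Q_1\neq Q_2$ be points off this line. For $P_1\neq P_2$ in $\pr^1$, put
\[\X=\bigl(\{P_1\}\times(\W\cup\{Q_1\})\bigr)\cup
\bigl(\{P_2\}\times(\W\cup\{Q_2\})\bigr)\subseteq\pr^1\times\pr^2.\]
Every conic through $\W$ contains the line $\ell=0$. So the two level sets have
Hilbert function $1,3,4,4,\ldots$, and their union has Hilbert function
$1,3,5,5,\ldots$. Therefore
\[H_{\X}=\begin{bmatrix}1&3&5&5&\cdots\\2&6&8&8&\cdots\\2&6&8&8&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots\end{bmatrix}
\quad\text{and}\quad
\Delta H_{\X}=\begin{bmatrix}1&2&2&0&\cdots\\1&2&0&0&\cdots\\0&0&0&0&\cdots\\
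\vdots&\vdots&\vdots&\vdots&\ddots\end{bmatrix}.\]
The second matrix is the Hilbert function of the artinian ring
\[k[x_1,y_1,y_2]\big/\bigl((x_1^2,y_1^2)+x_1(y_1,y_2)^2+(y_1,y_2)^3\bigr).\]

Let $f$ be the indicator function of $P_1\times Q_1$. It is constant on each
fiber in direction $1$, and it is a multiple of $\ell$ on each fiber in
direction $2$. So $f\in V^{(1)}_0\cap V^{(2)}_1$. However, $f\notin V_{(0,1)}$,
because no line contains $\W\cup\{Q_2\}$. Thus \eqref{intersection} fails, and
$\X$ is not ACM.

For comparison, let $\Y$ be five points in general position, and let $\Y'$
consist of three of them. The set $\X'=(\{P_1\}\times\Y)\cup(\{P_2\}\times\Y')$
has $H_{\X'}=H_{\X}$. It is ACM by \cite[Theorem 4.5]{GVT}, or by Theorem
\ref{inclusion} below.
\end{example}

Combining this example with Remark \ref{embed} gives the following.

\begin{theorem}\label{hilbertsharp}
If $r\geq2$ and some $n_i\geq2$, then $\pnr$ contains an ACM set and a nonACM
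set, each of eight points, with the same Hilbert function. Consequently, for
$r\geq2$ the converse of \cite[Theorem 3.2]{GVT} holds if and only if
$n_1=\cdots=n_r=1$.
\end{theorem}

\section{ACM sets of points and their geometry}

In this section $r\geq2$ and $\pr'=\pr^{n_2}\times\cdots\times\pr^{n_r}$. We keep
the indices $2,\ldots,r$ for the factors of $\pr'$. Let $S$ be the coordinate
ring of $\pr'$, and let $T'=k[t_2,\ldots,t_r]$. Write
\[\X=\bigcup_{j=1}^m\{P_j\}\times\Y_j,\]
where $P_1,\ldots,P_m\in\pr^{n_1}$ are distinct and the level sets
$\Y_j\subseteq\pr'$ may be empty. For $i\geq2$, each fiber in direction $i$ lies
in one level set, so
\begin{equation}\label{levels}
\delta_i(\X)=\sum_j\delta_i(\Y_j)\qquad(i\geq2).
\end{equation}
We begin with the conjecture of Favacchio and Migliore.

\begin{theorem}\label{inclusion}
If $\Y_1\supseteq\cdots\supseteq\Y_m$ and every $\Y_j$ is ACM, then $\X$ is ACM.
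\end{theorem}

\begin{proof}
Put $\W_j=\{P_1,\ldots,P_j\}$. Let $G_j$ be a form of least degree $d_j$ on
$\pr^{n_1}$ that vanishes on $\W_{j-1}$ but not at $P_j$. The difference
$H_{\W_j}(d)-H_{\W_{j-1}}(d)$ is $0$ for $d<d_j$ and $1$ otherwise. Hence
$\delta(\W_j)=d_1+\cdots+d_j$. The fiber in direction $1$ over a point
$Q\in\Y_1$ is $\W_p$, where $p$ is the last index with $Q\in\Y_p$. It follows
that $\delta_1(\X)=\sum_jd_j|\Y_j|$.

By Theorem \ref{main}, each $\Y_j$ has a separating system $\mathcal F_j$ of
degree $\ud(\Y_j)$. Consider the products $G_jF$ with $1\leq j\leq m$ and
$F\in\mathcal F_j$. Their matrix of values on $\X$ is block triangular with
invertible diagonal blocks, so they form a separating system. By \eqref{levels}
and the formula for $\delta_1(\X)$, its degree is $\ud(\X)$. Now apply Theorem
\ref{main}.
\end{proof}

When $n_1=1$, a set can be compared with one whose level sets are nested. Recall
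that
\[\Z_l=\{Q\in\pr'\mid Q\text{ lies in more than $l$ of the sets }\Y_j\}.\]
Thus $\Z_0\supseteq\Z_1\supseteq\cdots$, we have $\Z_l=\emptyset$ for $l\geq m$,
and $\sum_l|\Z_l|=|\X|$. This operation is the compression, or downshift, of
extremal combinatorics.

\begin{theorem}\label{compress}
Let $\X\subseteq\pr^1\times\pr'$ be a finite set of points. Then
$\sum_jH_{\Y_j}\geq\sum_lH_{\Z_l}$ in every degree, and the following are
equivalent:
\begin{enumerate}
\item[(a)] $\X$ is ACM;
\item[(b)] every $\Z_l$ is ACM, and $\sum_jH_{\Y_j}=\sum_lH_{\Z_l}$;
\item[(c)] every $\Z_l$ is ACM, and $\delta_i(\X)=\sum_l\delta_i(\Z_l)$ for
$i=2,\ldots,r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $x_0,x_1$ for the coordinates on $\pr^1$, and put
$J_l=\{G\in S\mid x_1^lG\in(\Ix,x_0)\}$. As $S$-modules,
\begin{equation}\label{Jl}
R/(\Ix,x_0)=\bigoplus_{l\geq0}(S/J_l)\,x_1^l.
\end{equation}
For $d\geq m-1$, interpolation in the first coordinate gives an isomorphism of
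graded $S$-modules
\begin{equation}\label{strand}
\bigoplus_{\ub}(R/\Ix)_{(d,\ub)}\cong\bigoplus_jS/I_{\Y_j}.
\end{equation}
Since $x_0$ is a nonzero divisor on $R/\Ix$, these two formulas yield
$\sum_lH_{S/J_l}=\sum_jH_{\Y_j}$.

If $G\in J_l$ has degree $\ub$, then $\Ix$ contains a form $F=x_1^lG+x_0G'$ of
degree $(l,\ub)$. For $Q\in\Z_l$, the binary form $F(x_0,x_1,Q)$ has degree $l$
and more than $l$ zeros. So it is zero, and $G(Q)=0$. Hence
$J_l\subseteq I_{\Z_l}$, which proves the inequality.

(a) $\Rightarrow$ (b). By \eqref{free}, the module \eqref{Jl} is free over $T'$,
and hence so is each $S/J_l$. For large $\ub$, both $\sum_lH_{S/J_l}(\ub)$ and
$\sum_lH_{\Z_l}(\ub)$ equal $|\X|$. So $I_{\Z_l}/J_l$ vanishes in large degrees
and is a torsion $T'$-submodule of $S/J_l$. Therefore $J_l=I_{\Z_l}$, and (b)
follows.

(b) $\Rightarrow$ (c). By \eqref{moment}, $\delta_i$ depends linearly on the
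Hilbert function. Now use \eqref{levels}.

(c) $\Rightarrow$ (a). Choose a separating system $\mathcal F_l$ of degree
$\ud(\Z_l)$ for each $\Z_l$. We claim that the $|\X|$ forms $x_1^lF$ with
$F\in\mathcal F_l$ are a separating system for $\X$. Dehomogenize, and put
$z=x_1/x_0$. A nontrivial linear relation on $\X$ would read
$\sum_{l\leq p}z^lg_l=0$, where each $g_l$ is a linear combination of
$\mathcal F_l$ and the combination $g_p$ is nontrivial. Over a point of $\Z_p$,
this polynomial in $z$ has more than $p$ zeros. So $g_p$ vanishes on $\Z_p$,
which is a contradiction.

The degree of this system has first component
$\sum_ll\,|\Z_l|=\sum_{\F}\binom{|\F|}{2}=\delta_1(\X)$, where $\F$ runs over the
fibers in direction $1$. Its other components are the $\delta_i(\X)$, by (c).
Thus $\X$ is ACM by Theorem \ref{main}.
\end{proof}

Every finite subset of $\pr^n$ is ACM, so for $r=2$ the criterion simplifies.

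\begin{corollary}\label{P1Pn}
For a finite set $\X\subseteq\pr^1\times\pr^n$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\X$ is ACM;
\item[(b)] $\sum_jH_{\Y_j}=\sum_lH_{\Z_l}$;
\item[(c)] $I_{\U}+I_{\W}=I_{\U\cap\W}$ for all sets $\U,\W$ obtained from the
$\Y_j$ by taking unions and intersections.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{compress} gives (a) $\Leftrightarrow$ (b). For any finite sets
$\U,\W\subseteq\pr^n$ we have
\begin{equation}\label{submodular}
H_{\U}(b)+H_{\W}(b)-H_{\U\cup\W}(b)-H_{\U\cap\W}(b)
=\dim_k\bigl(I_{\U\cap\W}/(I_{\U}+I_{\W})\bigr)_b\geq0.
\end{equation}

Assume (c). In the list $\Y_1,\ldots,\Y_m$, repeatedly replace two incomparable
sets by their union and intersection. Each step increases the sum of the squares
of the cardinalities, so the process ends with a chain. Each step also preserves
the number of sets containing a given point, so this chain is
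$\Z_0,\ldots,\Z_{m-1}$. By \eqref{submodular} the sum of the Hilbert functions
never changes, which gives (b).

Assume (b), and fix $b$. Working up the chain
$\Z_{m-1}\subseteq\cdots\subseteq\Z_0$, choose a set $\mathbb B\subseteq\Z_0$
that imposes independent conditions on forms of degree $b$ and satisfies
$|\mathbb B\cap\Z_l|=H_{\Z_l}(b)$ for all $l$. Then
$|\mathbb B\cap\U|\leq H_{\U}(b)$ for every $\U\subseteq\Z_0$. Call $\U$
\emph{tight} if equality holds. Since
$\sum_j|\mathbb B\cap\Y_j|=\sum_l|\mathbb B\cap\Z_l|$, condition (b) shows that
every $\Y_j$ is tight. If $\U$ and $\W$ are tight, then
\[H_{\U}(b)+H_{\W}(b)=|\mathbb B\cap(\U\cup\W)|+|\mathbb B\cap\U\cap\W|
\leq H_{\U\cup\W}(b)+H_{\U\cap\W}(b).\]
So \eqref{submodular} vanishes, and $\U\cup\W$ and $\U\cap\W$ are tight. Since
$b$ was arbitrary, (c) follows.
\end{proof}

For $n=1$, condition (b) says that the sizes of the fibers in the two directions
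form conjugate partitions, which is Van Tuyl's criterion \cite{VT}.

\begin{example}
Suppose that $H_{\U}(b)=\min\{|\U|,\binom{n+b}{n}\}$ for all
$\U\subseteq\pi_2(\X)$ and all $b$. Then $\X\subseteq\pr^1\times\pr^n$ is ACM if
and only if
\[\sum_j\min\{|\Y_j|,c\}=\sum_l\min\{|\Z_l|,c\}\qquad
\text{for every $c$ of the form }\tbinom{n+b}{n}.\]
For the $27$ points of \cite[Example 4.9]{GVT}, the $\Y_j$ have sizes
$2,5,5,4,5,6$, and the $\Z_l$ have sizes $6,6,5,5,3,2$. The two sums agree for
$c=1$, $c=3$, and $c\geq6$. This recovers, without a computer, that the set is
ACM.
\end{example}

Say that $\X$ and $\X'$ are {\bf Hilbert equivalent} if there is a bijection
$\varphi\colon\X\to\X'$ with $H_{\varphi(\U)}=H_{\U}$ for all $\U\subseteq\X$.

\begin{theorem}\label{subsets}
The ACM property of finite subsets of $\pnr$ is invariant under Hilbert
equivalence if and only if at most one $n_i$ is greater than one.
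\end{theorem}

\begin{proof}
Suppose that $n_1=\cdots=n_{r-1}=1$. We use induction on $r$, the case $r=1$
being trivial. Two points $P,Q$ have the same $i$th coordinate exactly when
$H_{\{P,Q\}}(e_i)=1$. So a Hilbert equivalence $\X\to\X'$ induces a bijection
$\psi$ between the projections of $\X$ and $\X'$ to $\pr'$. After relabeling,
$\psi$ carries $\Y_j$ to $\Y_j'$, and hence $\Z_l$ to $\Z_l'$. The projection of
$\U\subseteq\X$ has Hilbert function $\ub\mapsto H_{\U}(0,\ub)$, so $\psi$ is
again a Hilbert equivalence. By induction, $\X$ satisfies Theorem
\ref{compress}(b) if and only if $\X'$ does.

For the converse, consider the sets $\X$ of Example \ref{prism}. If
$\U\subseteq\X$ has level sets $\U_1,\U_2,\U_3$, then
\[H_{\U}(a,b)=\begin{cases}
\min\{|\U_1\cup\U_2\cup\U_3|,\binom{b+2}{2}\}&\text{if }a=0,\\[2pt]
\sum_j\min\{|\U_j|,\binom{b+2}{2}\}&\text{if }a\geq1.\end{cases}\]
So all the sets in that example are Hilbert equivalent, although only some are
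ACM. Remark \ref{embed} moves them to any space with two $n_i\geq2$.
\end{proof}

We end this section with the geometric classification in $(\pr^1)^r$. A
{\bf box} is a product $B=B_1\times\cdots\times B_r$ of nonempty finite subsets
of $\pr^1$, and $\dim B=\sum_i(|B_i|-1)$. A cube is a box $C$ with all
$|C_i|\leq2$. Its {\bf antipodal map} exchanges the two elements of each $C_i$
with $|C_i|=2$. We borrow the following term from Lawrence \cite{La}.

\begin{definition}
A finite set $\X\subseteq(\pr^1)^r$ is {\bf totally asymmetric} if, whenever $C$
is a cube and $\X\cap C$ is invariant under the antipodal map of $C$, we have
$\X\cap C=\emptyset$ or $\X\cap C=C$.
\end{definition}

For $r=2$ this is property $(\star)$ of \cite{GVT}.

\begin{theorem}\label{asymmetric}
A finite set $\X\subseteq(\pr^1)^r$ is ACM if and only if it is totally
asymmetric.
\end{theorem}

The proof needs three lemmas. For the first one in $(\pr^1)^r$, compare
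\cite[Section 3]{FGM}.

\begin{lemma}\label{hereditary}
If $\X\subseteq\pr^1\times\pr'$ is ACM, then so are each $\Y_j$ and each
$\X\setminus(\{P_j\}\times\Y_j)$. Consequently, the intersection of an ACM subset
of $(\pr^1)^r$ with a box is ACM.
\end{lemma}

\begin{proof}
The left side of \eqref{strand} is a direct summand of the free $T'$-module
$R/\Ix$. So each $S/I_{\Y_j}$ is free over $T'$, and $\Y_j$ is ACM.

For the second claim take $j=m$. Let $\Z_0',\ldots,\Z_{m-2}'$ be the compression
of $\Y_1,\ldots,\Y_{m-1}$, and let $\X^*$ be the set with level sets
$\Z_0',\ldots,\Z_{m-2}',\Y_m$. Then $\X^*$ has the same compression as $\X$.
Applying the inequality of Theorem \ref{compress} twice gives
\[\sum_{j=1}^mH_{\Y_j}\ \geq\ \sum_lH_{\Z_l'}+H_{\Y_m}\ \geq\ \sum_lH_{\Z_l}.\]
The two ends are equal because $\X$ is ACM. By the second equality and Theorem
\ref{compress}, $\X^*$ is ACM, so its level sets $\Z_l'$ are ACM. By the first
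equality and the same theorem, $\X\setminus(\{P_m\}\times\Y_m)$ is ACM.

The last statement follows by deleting level sets in each direction in turn.
\end{proof}

For a finite set $\U\subseteq(\pr^1)^r$, put
$\chi(\U)=\sum_{E\subseteq\U}(-1)^{\dim E}$, where $E$ runs over the boxes
contained in $\U$. If $B$ is a box, this sum factors and $\chi(B)=1$.

\begin{lemma}\label{euler}
If $\X$ is totally asymmetric, then $\chi(\X\cap B)=1$ for every box $B$ that
meets $\X$.
\end{lemma}

\begin{proof}
We use induction on $\dim B$, the case $\dim B=0$ being clear. Let $\dim B>0$ and
$P=p_1\times\cdots\times p_r\in\X\cap B$. Summing over boxes $B'$, we have
\[\chi(\X\cap B)-1=\sum_{P\in B'\subseteq B}(-1)^{\dim B-\dim B'}\chi(\X\cap B'),\]
because the signs sum to zero and $\chi(\X\cap B')=1$ for $B'\neq B$. Expand the
right side using the definition of $\chi$. A box $E\subseteq\X\cap B$ contributes
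$(-1)^{\dim E}$ times the sum of the signs of those $B'$ with
$E_i\cup\{p_i\}\subseteq B_i'\subseteq B_i$ for all $i$. This sum is zero unless
$E_i\cup\{p_i\}=B_i$ for all $i$.

Suppose that $\chi(\X\cap B)\neq1$. Then such a box $E$ exists for every
$P\in\X\cap B$. So, along with $P$, the set $\X$ contains each point of $B$ that
differs from $P$ in all the coordinates $i$ with $|B_i|\geq2$. Given $Q\in B$,
choose a cube $C\subseteq B$ that contains $Q$, meets $\X$, and has
$|C_i|=\min\{2,|B_i|\}$ for all $i$. Then $\X\cap C$ is nonempty and antipodally
invariant, so $Q\in\X$. Thus $\X\cap B=B$ and $\chi(\X\cap B)=1$, a
contradiction.
\end{proof}

\begin{lemma}\label{eulerACM}
Let $\X\subseteq(\pr^1)^r$ be finite. If $\chi(\X\cap B)=1$ for every box $B$
that meets $\X$, then $\X$ is ACM.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. For a box $B$ in
$\pr'=(\pr^1)^{r-1}$, put
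\[\sigma(B)=\{j\mid B\subseteq\Y_j\}\qquad\text{and}\qquad
\tau(B)=\{j\mid B\cap\Y_j\neq\emptyset\}.\]
We write $\sigma(Q)$ for $\sigma(\{Q\})$. We first show that every function $g$
from the subsets of $\{1,\ldots,m\}$ to $\mathbb Q$ satisfies
\begin{equation}\label{valuation}
\sum_{E\subseteq B}(-1)^{\dim E}g(\sigma(E))=g(\tau(B)),
\end{equation}
where $E$ runs over the boxes in $B$.

For constant $g$, this says that $\chi(B)=1$. For a nonempty
$K\subseteq\{1,\ldots,m\}$, let $g_K$ take the value $1$ on the sets that meet
$K$, and $0$ on the others. Put $P_K=\{P_j\mid j\in K\}$. The boxes in
$\X\cap(P_K\times B)$ are the $P_{K'}\times E$ with $E\subseteq B$ and
$\emptyset\neq K'\subseteq K\cap\sigma(E)$. So for $g=g_K$ the left side of
\eqref{valuation} is $\chi(\X\cap(P_K\times B))$, which equals $g_K(\tau(B))$ by
hypothesis. Finally, the functions $1$ and $1-g_K$ are the indicator functions of
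the families $\{\sigma\mid\sigma\subseteq L\}$ for
$L\subseteq\{1,\ldots,m\}$. These form a triangular basis of the space of all
functions, which proves \eqref{valuation}.

\smallskip\noindent
{\it Claim.} Every box $B\subseteq\pr'$ contains a point $Q$ with
$\sigma(Q)=\sigma(B)$.

\smallskip\noindent
{\it Proof of Claim.} If $\sigma(E)=\sigma(B)$ for a smaller box
$E\subsetneq B$, use induction on $\dim B$. Otherwise, let $g$ take the value $1$
at $\sigma(B)$ and $0$ elsewhere. The left side of \eqref{valuation} is then
$\pm1$, so $\tau(B)=\sigma(B)$. Since
$\sigma(B)\subseteq\sigma(Q)\subseteq\tau(B)$ for all $Q\in B$, any $Q$ will do.
\hfill$\Box$

\smallskip
By the Claim, a box $E$ lies in $\Z_l$ if and only if $|\sigma(E)|>l$. Let
$g(\sigma)$ be $1$ if $|\sigma|>l$, and $0$ otherwise. Then \eqref{valuation}
becomes $\chi(\Z_l\cap B)=g(\tau(B))$, and this equals $1$ when $B$ meets $\Z_l$.
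By induction, every $\Z_l$ is ACM.

For a subset of a product of lines, $\delta_i$ counts the pairs of points that
differ only in the $i$th coordinate. Let $i\geq2$, and let $\{Q,Q'\}$ be such a
pair in $\pr'$. It contributes $|\sigma(Q)\cap\sigma(Q')|$ to $\delta_i(\X)$, and
$\min\{|\sigma(Q)|,|\sigma(Q')|\}$ to $\sum_l\delta_i(\Z_l)$. These numbers are
equal, by the Claim for the box $\{Q,Q'\}$. So Theorem \ref{compress}(c) holds,
and $\X$ is ACM.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymmetric}]
A totally asymmetric set is ACM by Lemmas \ref{euler} and \ref{eulerACM}. For the
converse, by Lemma \ref{hereditary} it suffices to show that a nonempty,
antipodally invariant ACM subset $\X$ of a cube $C$ equals $C$. This is clear for
$r=1$, and we use induction on $r$.

Write $C=C_1\times C'$. If $|C_1|=1$, apply the induction hypothesis to the only
level set. Otherwise there are two level sets $\Y_1,\Y_2$, which are nonempty and
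are exchanged by the antipodal map of $C'$. In degree zero, Theorem
\ref{compress}(b) reads $2=1+H_{\Z_1}(\underline0)$. So $\Z_1=\Y_1\cap\Y_2$ is
nonempty. It is also ACM and antipodally invariant, so $\Z_1=C'$ by induction.
Hence $\X=C$.
\end{proof}

\begin{remark}\label{ample}
The property proposed in \cite{FGM} forbids only an antipodal pair and its
complement in a cube. Fl\o ystad's example \cite{FGMc} consists of four antipodal
pairs in a cube of dimension four, so it is not totally asymmetric.

Lawrence \cite{La} proved that the totally asymmetric subsets of a cube are the
lopsided sets, also called ample or shattering-extremal sets; see \cite{BCDK}.
For $\X\subseteq\{0,1\}^r$, the set $D$ of Theorem \ref{hilbertP1} is the family
of sets shattered by $\X$. In that case the equivalence of $|\X|=|D|$ with total
asymmetry is therefore known. Chepoi and Maat \cite{CM} extended ampleness to
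arbitrary boxes and characterized it by push downs. They also showed that a set
is ample if and only if it meets the cube spanned by any two of its points in an
ample set \cite[Theorem 10]{CM}. Together with Theorem \ref{asymmetric}, this
shows that a finite subset of $(\pr^1)^r$ is ACM if and only if it is ample. Our
proofs do not use these results.
\end{remark}

\section{ACM sets of points and their separators}

A {\bf separator} of $P\in\X$ is a multihomogeneous form that vanishes at every
point of $\X$ except $P$. Following \cite{GVT}, we write $\deg_{\X}(P)$ for the
set of minimal degrees of separators of $P$. Let $d_i(P)$ be the least degree of
a separator of $P$ inside its fiber in direction $i$, viewed in $\pr^{n_i}$.

The next theorem makes \cite[Theorem 5.7]{GVT} explicit. For $\popo$ the formula
appears in \cite[Section 4]{GVT2}.

\begin{theorem}\label{sepdegree}
Every separator of $P\in\X$ has degree $\succeq(d_1(P),\ldots,d_r(P))$. If $\X$
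is ACM, then $\deg_{\X}(P)=\{(d_1(P),\ldots,d_r(P))\}$.
\end{theorem}

\begin{proof}
Let $f$ be the indicator function of $P$. A separator of degree $\ua$ exists if
and only if $f\in V_{\ua}$. By Lemma \ref{fibers}, $f\in V^{(i)}_d$ if and only
if $d\geq d_i(P)$. The first statement follows from
$V_{\ua}\subseteq V^{(i)}_{a_i}$, and the second from \eqref{intersection}.
\end{proof}

The converse is known to fail in $\pr^2\times\pr^2$ \cite[Example 5.10]{GVT}. It
also fails in the two smallest spaces beyond $\popo$.

\begin{example}\label{sep12}
Take $Q_1,\ldots,Q_6\in\pr^2$ in general position. Let
$\X\subseteq\pr^1\times\pr^2$ have the two level sets
$\Y_1=\{Q_1,Q_2,Q_3,Q_4\}$ and $\Y_2=\{Q_1,Q_2,Q_5,Q_6\}$. In degree one,
$H_{\Y_1}+H_{\Y_2}$ takes the value $6$, while $H_{\Z_0}+H_{\Z_1}$ takes the
value $5$. So $\X$ is not ACM, by Corollary \ref{P1Pn}.

Let $G_i$ be the conic through the five points other than $Q_i$, and let
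$P=P_j\times Q_i\in\X$. Then $d_2(P)=2$. If $i\geq3$, then $d_1(P)=0$, and $G_i$
is a separator of degree $(0,2)$. If $i\leq2$, then $d_1(P)=1$, and the product
of $G_i$ with a linear form vanishing at $P_{3-j}$ is a separator of degree
$(1,2)$. By Theorem \ref{sepdegree}, $|\deg_{\X}(P)|=1$ for all $P\in\X$.
\end{example}

\begin{example}\label{sep111}
In affine coordinates $z_1,z_2,z_3$ on $(\pr^1)^3$, let
\[\X=\{0,1\}^3\setminus\{(0,0,0),(1,1,1)\}.\]
This set is antipodally invariant, so it is not ACM by Theorem \ref{asymmetric}.
For $P=(1,0,0)$ we have $(d_1(P),d_2(P),d_3(P))=(0,1,1)$, and $(1-z_2)(1-z_3)$
gives a separator of this degree. The permutations of the coordinates, together
with the antipodal map, act transitively on $\X$. So $|\deg_{\X}(P)|=1$ for all
$P\in\X$.
\end{example}

\begin{theorem}\label{sepsharp}
Let $r\geq2$. The condition that $|\deg_{\X}(P)|=1$ for all $P\in\X$
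characterizes the ACM sets of $\pnr$ if and only if $r=2$ and $n_1=n_2=1$.
\end{theorem}

\begin{proof}
That the condition characterizes the ACM sets of $\popo$ is Marino's theorem
\cite{Ma}; see also \cite{GVT3}. In every other space, either $r\geq3$ or some
$n_i\geq2$. Remark \ref{embed} then provides a copy of Example \ref{sep111} or of
Example \ref{sep12}.
\end{proof}

Thus Marino's criterion, which separates one point at a time, is special to
$\popo$. By Theorem \ref{main}(d), uniqueness of the minimal degree of a
separating system characterizes the ACM sets of every multiprojective space.

\end{document}
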